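# Limit cycles in planar deficiency-one mass-action systems, by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boros and Hofbauer showed that a chain of three reactions, and a cycle of four reactions, in two species can have three limit cycles. Their proofs rest on focal values up to the third, one of them evaluated numerically, and on a general permanence theorem. We give short proofs for the same networks that need neither and can be checked by hand. The systems are Liénard systems, so stability is decided by the odd part of a function of one variable. The third focal value becomes a sum of binomial coefficients. The method also yields five limit cycles with three reactions, where Boros and Hofbauer conjectured at least four.

## 1. Results

As in [1], complexes $a\mathsf X+b\mathsf Y$ are points $(a,b)\in\mathbb R^2$. A reaction $(a,b)\to(a',b')$ with rate constant $\kappa>0$ contributes $\kappa x^ay^b(a'-a,\,b'-b)$ to a vector field on $x,y>0$. Translating a network multiplies the field by a monomial, so negative coefficients are harmless. An extra factor $K>0$ in $\dot y$ is also harmless: in the variables $(Kx,y)$ the system is again mass-action for the same network.

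The main results of Boros and Hofbauer [1, §§4.1, 3.2] are the following two theorems. Both concern networks of deficiency one. Nested limit cycles are listed from the inside out.

**Theorem 1 (chain).** *For $q,r,K>0$ and $s=q+\frac12$, consider the system*
$$\dot x=y^{-q}-xy^{1/2},\qquad \dot y=K\big[-(r+s)+sy^{-q}+rxy^{1/2}\big]\tag{1}$$
*of the chain $0\to-q\mathsf Y\to\mathsf X+\frac12\mathsf Y\to(\frac12+r)\mathsf Y$. At $(q,r,K)=(\frac14,\frac{15}8,\frac43)$, the unique positive equilibrium $(1,1)$ has zero trace and focal values $L_1=L_2=0$, $L_3<0$. For suitable nearby parameters it is unstable and is surrounded by three limit cycles: stable, unstable, stable.*

**Theorem 2 (quadrangle).** *(a) An irreversible cycle of four reactions can have an unstable equilibrium surrounded by three limit cycles: stable, unstable, stable.*

*(b) This happens for $\mathsf Y\to0\to\mathsf X+2\mathsf Y\to\mathsf X+5\mathsf Y\to\mathsf Y$ with suitable rate constants.*

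**The known proofs.** The only proofs I know are those of [1]. The sequel [2] also works with focal values. For Theorem 1, [1] states the results of computing $L_1,L_2,L_3$, which amounts to expanding a return map to order seven. For Theorem 2, it states $L_1$ and evaluates $L_2\approx0.01293$ at an approximate root of a cubic. It then invokes the Deficiency-One Theorem and the permanence theorem of Craciun, Nazarov and Pantea [3].

**What is new.** Sections 2–4 prove both theorems with all the arithmetic displayed, using only basic facts on analytic differential equations. Theorems 1 and 2(a) need one short lemma and the binomial series. Theorem 2(b) also uses the Poincaré–Bendixson theorem in a rectangle.

Section 5, which is not needed for these proofs, reduces the Liénard center of [1, §5.3] to one identity and proves a new result.

**Theorem 3.** *There is a planar deficiency-one mass-action system with three reactions whose unique positive equilibrium is asymptotically stable and is surrounded by at least five limit cycles: unstable, stable, unstable, stable, unstable.*

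For three reactions, [1] proves three limit cycles and conjectures at least four on numerical evidence [1, §5.1]. Theorem 3 proves that conjecture, using a different family of networks. The remaining results of [1], such as the Dulac criterion and the reversible centers, are not revisited.

**Credit.** The networks in Theorems 1 and 2(b), their degenerate parameter values, and the center in Section 5 are from [1]. That paper uses a Liénard form for the center, but not for its limit cycles. The odd-part test below is classical [4, 5, 6], and we prove it in full. Creating cycles by successive reversals of stability goes back to Bautin.

## 2. The odd-part test

Consider an analytic Liénard system near $y=1$:
$$\dot y=w-F(y),\qquad \dot w=-G'(y),\qquad G(1)=G'(1)=0<G''(1).\tag{2}$$
The function $\xi=\operatorname{sgn}(y-1)\sqrt{2G}$ is an analytic coordinate. Write
$$F-F(1)=\phi(\xi)=a_1\xi+a_2\xi^2+\cdots,\qquad \omega=w-F(1).$$
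After division by $d\xi/dy>0$, the system is $\dot\xi=\omega-\phi(\xi)$, $\dot\omega=-\xi$. Its trace at the origin is $-a_1$, which will always be close to $0$. With $\xi=\rho\sin\theta$ and $\omega=\rho\cos\theta$,
$$\frac{d\rho}{d\theta}=S_\phi(\rho,\theta):=\frac{-\phi\sin\theta}{1-\phi\cos\theta/\rho},\qquad \phi=\phi(\rho\sin\theta).\tag{3}$$
This equation is analytic, also at $\rho=0$. For the solution with $\rho(0)=h$, let $\Delta(h)=\rho(2\pi)-h$ be the displacement. Up to a positive factor, the first nonzero focal value $L_k$ is the coefficient of the leading term $h^{2k+1}$ of $\Delta$.

**Lemma.** *If $\phi$ is even, the equilibrium is a center. Otherwise, let $a_{2k+1}$ be the first nonzero odd coefficient. Then*
$$\Delta(h)=-c\,a_{2k+1}h^{2k+1}+O(h^{2k+2})\quad\text{with }c>0.$$
*In particular, the equilibrium attracts if $a_{2k+1}>0$ and repels if $a_{2k+1}<0$.*

*Proof.* If $\phi$ is even, then $S_\phi$ is odd in $\theta$. So solutions are even in $\theta$, and $\rho(\pi)=\rho(-\pi)$: the orbits are closed.

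In general, split $\phi=\phi_e+\phi_o$ into even and odd parts. Let $\rho_e$ be the periodic solution for $\phi_e$ with $\rho_e(0)=h$. Since $\partial_\rho S_{\phi_e}=O(\rho)$, subtracting the two equations gives
$$(\rho-\rho_e)'=p(\theta)(\rho-\rho_e)-\frac{\phi_o\sin\theta}{(1-\phi\cos\theta/\rho)(1-\phi_e\cos\theta/\rho)},\qquad p=O(h).$$
By variation of constants,
$$\Delta(h)=-\int_0^{2\pi}W\,\phi_o(\rho\sin\theta)\sin\theta\,d\theta,\tag{4}$$
where $W$ and $\rho/h$ are both $1+O(h+|a_1|)$. The claim follows because $\int_0^{2\pi}\sin^{2k+2}\theta\,d\theta>0$. ∎

We use the lemma together with two observations. Write $A\simeq B$ if $\operatorname{sgn}A=\operatorname{sgn}B$.

**Finding the signs.** There is no need to compute $\xi$. Put $R_1=dF/dG$ and $R_2=dR_1/dG$. Since $d/dG=\xi^{-1}d/d\xi$,
$$a_1\simeq F';\qquad a_3\simeq R_1'\ \text{ if }a_1=0;\qquad a_5\simeq R_2'\ \text{ if }a_1=a_3=0.\tag{5}$$
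Here the derivatives are taken at the equilibrium, in any coordinate that increases with $y$.

**Counting cycles.** As $\Delta$ is analytic, a change of sign from $+$ to $-$ gives a stable limit cycle, and a change from $-$ to $+$ gives an unstable one. Strict signs at finitely many points survive small perturbations. So a sufficiently small perturbation that reverses the stability of the equilibrium keeps the existing sign changes and adds one inside them.

## 3. Proofs of Theorems 1 and 2(a)

Divide (1) by $y^{1/2}$ and put
$$w=y+Krx,\qquad A=-Ks,\qquad B=K(r+s).$$
This gives (2) with
$$F=y+Ay^{-s}+By^{-1/2},\qquad G'=B\,(y^{-1/2}-y^{-s}).$$
The equilibrium is unique because $G'$ vanishes only at $y=1$. We use $(q,A,B)$ as parameters. They are subject only to $q>0$ and $A<0<A+B$.

**Step 1: the degenerate focus.** The point in Theorem 1 is $(q,A,B)=(\frac14,-1,\frac72)$. Put $y=(1+t)^4$. Then $G=7t^2$, so $\xi=\sqrt{14}\,t$. The function $F$ is the sum of the three terms below, whose odd Taylor coefficients are:

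| | $t$ | $t^3$ | $t^5$ | $t^7$ |
|---|---|---|---|---|
| $(1+t)^4$ | $4$ | $4$ | $0$ | $0$ |
| $-(1+t)^{-3}$ | $3$ | $10$ | $21$ | $36$ |
| $\frac72(1+t)^{-2}$ | $-7$ | $-14$ | $-21$ | $-28$ |
| $F$ | $0$ | $0$ | $0$ | $8$ |

By the lemma, the trace, $L_1$ and $L_2$ vanish, and $L_3<0$. The equilibrium attracts.

**Step 2: nearby parameters.** Put $n=1/q$, $m=1+\frac32n$, $y=z^n$ and $z=1+t$. Then
$$y^{s+1}F'(y)=z^m-sA-\tfrac B2z,\qquad y^{s+1}G'(y)=Bz^nt.$$
Hence
$$a_1\simeq1-sA-\tfrac B2.\tag{6}$$
If $a_1=0$, then $BR_1=z^{-n}P$, where
$$P=\frac{z^m-1}{t}-\frac B2=\Big(m-\frac B2\Big)+\binom m2t+\binom m3t^2+\binom m4t^3+\cdots.$$
Using $m=1+\frac32n$, we get
$$Bz^{n+1}\frac{dR_1}{dt}=(1+t)\frac{dP}{dt}-nP=\frac n4(2B-m)+\frac13\binom m2t+\frac{n+4}8\binom m3t^2+\cdots.$$
Hence
$$a_3\simeq2B-m.\tag{7}$$
If also $a_3=0$, divide $dR_1/dt$ by $dG/dt=nBz^{2n-m-1}t$. Since $m-3n=2-m$, we find that $R_2$ is a positive constant times
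$$(1+t)^{2-m}\Big(1+\frac{(n+4)(m-2)}8\,t+\cdots\Big).$$
Hence
$$a_5\simeq(m-2)(n-4).\tag{8}$$

**Step 3: three reversals.** Start at the point of Step 1, where $n=4$ and $m=7$. Make three successively smaller changes.

1. Decrease $n$, adjusting $B$ and $A$ to keep (7) and (6) zero. Now $a_5<0$, and the equilibrium repels.
2. Increase $B$, adjusting $A$ to keep (6) zero. Now $a_3>0$, and it attracts.
3. Increase $A$. Now $a_1<0$, and it is a hyperbolic source.

Then $\Delta$ has signs $+,-,+,-$ at four small values $h_1<h_2<h_3<h_4$. This proves Theorem 1. ∎

**Closing the chain.** Add the reaction $(\frac12+r)\mathsf Y\to0$ with a small rate constant. The network becomes a cycle through four distinct, non-collinear complexes. The hyperbolic source persists. So do the analytic return map on the transversal $[h_1,h_4]$ and the four signs. This proves Theorem 2(a). ∎

## 4. Proof of Theorem 2(b)

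Take the rate constants $\gamma,\,1,\,\frac{\gamma+2}3,\,1$, with $\gamma=30+u$ and $0\le u\le1$, and include a factor $K$. The system is
$$\dot x=1-xy^5,\qquad \dot y=K\,[\,2-\gamma y+xD(y)\,],\qquad D=y^2(\gamma+2-4y^3).$$
On the curve $\dot x=0$ we have $\dot y/K=(\gamma+2)y^{-3}-\gamma y-2$, which is strictly decreasing. So $(1,1)$ is the only positive equilibrium.

**Liénard form.** Near $y=1$, divide the field by $KD>0$. Put $w=x+J(y)$, where $J(1)=0$ and $J'=y^5/(KD)$. This gives (2) with $F=J+(\gamma y-2)/D$ and
$$F'=\frac{yN}{D^2},\qquad G'=\frac{yM}{KD^2},$$
where
$$\begin{aligned}N&=K^{-1}y^6(\gamma+2-4y^3)+16\gamma y^4-40y^3+(\gamma+2)(4-\gamma y),\\ M&=\gamma y^5+2y^4-(\gamma+2)y.\end{aligned}$$
Thus $a_1\simeq N(1)=(\gamma-2)(K^{-1}-\gamma+16)$. Set $K^{-1}=14+u$, so that $a_1=0$. With $y=1+t$, the coefficients of $t^j$ in $N$ and $M$ are:

| $j$ | $N_j$ | $M_j$ |
|---|---|---|
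| 1 | $3024+242u+5u^2$ | $126+4u$ |
| 2 | $7464+642u+15u^2$ | $312+10u$ |
| 3 | $6136+648u+20u^2$ | $308+10u$ |
| 4 | $144+202u+15u^2$ | $152+5u$ |

We have $N_1/M_1=24+\sigma u$, where $\sigma=\frac{146+5u}{126+4u}\in(1,\frac65)$. Put $E=N-(24+\sigma u)M$. Then $R_1=\text{const}+KE/M$ and $E=E_2t^2+E_3t^3+\cdots$, with
$$\begin{aligned}
E_2&=-24+(402-312\sigma)u+(15-10\sigma)u^2,\\
E_3&=-1256+(408-308\sigma)u+(20-10\sigma)u^2\ \ge-1256,\\
E_4&=-3504+(82-152\sigma)u+(15-5\sigma)u^2\ \le-3504.
\end{aligned}$$

**Two small cycles.** By (5), $a_3\simeq E_2$. This is negative at $u=0$ and positive at $u=1$. Let $u_0$ be its largest zero in $(0,1)$. At $u=u_0$,
$$\frac EM=\frac{E_3t^2+(E_4-\alpha E_3)t^3+\cdots}{M_1},\qquad G'=G''(1)\,t\,(1+\beta t+\cdots),$$
where
$$\alpha=\frac{M_2}{M_1}\in\Big(2,\frac52\Big),\qquad \beta=\alpha+1-\frac{2D'(1)}{D(1)}=\alpha-3+\frac{24}{28+u}.$$
Therefore $0<3\alpha+2\beta<\frac{13}2+\frac{12}7<\frac{33}4$, and (5) gives
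$$a_5\simeq3E_4-(3\alpha+2\beta)E_3\le-3\cdot3504+\tfrac{33}4\cdot1256=-150<0.$$
So the equilibrium repels. Increase $u$ slightly, keeping $K^{-1}=14+u$, to get $a_3>0$. Then increase $K$ slightly to get $a_1<0$. Now $\Delta$ has signs $+,-,+$. The equilibrium is a source, surrounded by a stable limit cycle and then an unstable one.

**The third cycle.** The original field points strictly inward on all four sides of the rectangle $[4^{-6},20^6]\times[\frac1{20},4]$. The compact region between the unstable cycle and the boundary of this rectangle is positively invariant and contains no equilibrium.

Its periodic orbits all surround $(1,1)$, so they are nested. They are finite in number: by analyticity, an accumulation would give a band of closed orbits extending to the boundary of the rectangle. By the Poincaré–Bendixson theorem, the outermost one attracts from outside. Take the innermost one that attracts from outside. It is not the unstable cycle, and its inner neighbour repels outward, so it also attracts from inside. This is the third, stable, limit cycle. ∎

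## 5. The Liénard center and five limit cycles

Fix $C>0$. For $\lambda=(A,B,b,s,\varepsilon,\eta)$ near $\lambda_0=(\frac14,1,\frac12,2,0,0)$, consider the field
$$X_\lambda=x^{1+\varepsilon}\,\mathbf v_1+x^\eta y^{-s}\,\mathbf v_2+y^{-b}\,\mathbf v_3,$$
$$\mathbf v_1=(-1,\,A+B),\qquad \mathbf v_2=\Big(\frac{A+C}{A+B},\,-A\Big),\qquad \mathbf v_3=\Big(\frac{B-C}{A+B},\,-B\Big).$$
It is the mass-action field of three reactions with non-collinear sources $(1+\varepsilon,0)$, $(\eta,-s)$, $(0,-b)$, reaction vectors $\delta\mathbf v_i$ and rate constants $1/\delta$. For small $\delta>0$ there are six distinct complexes, so the deficiency is $6-3-2=1$.

Up to scale, the only linear relation among the $\mathbf v_i$ is $\mathbf v_1+\mathbf v_2+\mathbf v_3=0$. So the three monomials agree at any positive equilibrium, and $(1,1)$ is the only one.

### The center

For $\varepsilon=\eta=0$, the substitution $w=y+(A+B)x$ gives (2) with
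$$F=y+Ay^{-s}+By^{-b},\qquad G'=C(y^{-b}-y^{-s}).$$
At $\lambda_0$ we have
$$F=\Gamma^2,\qquad G=C(2\Gamma-3),\qquad\text{where }\ \Gamma=\sqrt y+\frac1{2y}.$$
So $F$ is a function of $G$, the function $\phi$ is even, and the equilibrium is a center. Up to a constant factor in the field, these are exactly the Liénard centers of [1, §5.3].

The field $X_{\lambda_0}$ is analytic on the whole half-plane $y>0$, including $x\le0$. The coordinate $\xi$ maps $y>0$ onto $\mathbb R$, and
$$\phi=\frac{3\xi^2}{4C}+\frac{\xi^4}{16C^2}.$$
Fix $C$ large. By (3), the orbits $\gamma_h$ with $0<h\le2$ are then closed and close to the circles $\rho=h$. On the line $\xi=0$ we have $\omega=\frac54(x-1)$, so $\gamma_2$ enters the region $x<0$. Let $h_*\in(0,2)$ be the first value for which $\gamma_{h}$ touches the line $x=0$.

### Proof of Theorem 3

Let $H$ be the first integral equal to $h$ on $\gamma_h$. Let $\Delta(h,\lambda)$ be the displacement of $X_\lambda$ on the ray $y=1$, $h=\frac54(x-1)\ge0$. For each $h'<h_*$ it is analytic near $[0,h']\times\{\lambda_0\}$. Integrating $\dot H$ over one turn gives the Poincaré–Pontryagin formula
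$$\Delta(h,\lambda_0+\mu\nu)=\mu I_\nu(h)+O(\mu^2),\qquad I_\nu(h)=\oint_{\gamma_h}\nabla H\cdot\partial_\nu X\,d\tau.$$
Here $\tau$ is time, and $\partial_\nu$ is the derivative at $\lambda_0$ in the direction $\nu\in\mathbb R^6$.

**Claim.** *The linear map $\nu\mapsto I_\nu$ is injective.*

Suppose $I_\nu\equiv0$ on $(0,h_*)$. We eliminate the components of $\nu$ two at a time.

*(i) The components $\nu_\varepsilon$ and $\nu_\eta$.* Parametrize the orbits by $\theta$. Then $x=x(h,\theta)$ and $d\tau=T(h,\theta)\,d\theta$, where $x$ and $T>0$ are analytic across $h=h_*$. Up to a function analytic at $h_*$, the integral $I_\nu$ equals
$$\int_0^{2\pi}(\nu_\varepsilon U_1\,x+\nu_\eta U_2)\log x\,d\theta,\qquad U_1=T\,\nabla H\cdot\mathbf v_1,\quad U_2=Ty^{-2}\,\nabla H\cdot\mathbf v_2.$$
At each of the finitely many points where $\gamma_{h_*}$ touches $x=0$, we have $\nabla H=(H_x,0)$ with $H_x<0$. So at all these points
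$$U_1>0,\qquad U_2<0,\qquad \partial_hx=1/H_x<0.$$

Let $h\uparrow h_*$. Then $\int d\theta/x\to\infty$ by Fatou's lemma. In contrast, $\int|\log x|\,d\theta$ stays bounded, because near the touching points $x(h,\theta)\ge x(h_*,\theta)$, and the latter has zeros of finite order. Hence
$$I_\nu'(h)=\nu_\eta\int_0^{2\pi}\frac{U_2\,\partial_hx}{x}\,d\theta+O(1).$$
This integral tends to $+\infty$, so $\nu_\eta=0$. In the same way,
$$I_\nu''(h)=\nu_\varepsilon\int_0^{2\pi}\frac{U_1\,(\partial_hx)^2}{x}\,d\theta+O(1)$$
forces $\nu_\varepsilon=0$.

*(ii) The components $\nu_b$ and $\nu_s$.* The perturbed systems now have the form (2). Up to an additive constant, the first variation of $\phi$ at fixed $\xi$ is
$$\psi=\partial_\nu F-\frac{dF}{dG}\,\partial_\nu G=\partial_\nu F-\frac{\Gamma}{C}\,\partial_\nu G.$$
Divide (4) by $\mu$ and let $\mu\to0$. This shows that, for small $h$, the function $I_\nu$ is given by (4) with the odd part of $\psi$ in place of $\phi_o$. (Section 2 uses $h=(A+B)(x-1)$. This rescaling has no first-order effect, since $\Delta(\cdot,\lambda_0)=0$.) A nonzero odd part would give an integrand of one sign for small $h$. So $\psi$ is even in $\xi$, and by analyticity it is even on all of $\mathbb R$.

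Modulo Laurent polynomials in $\sqrt y$,
$$\partial_\nu F\equiv-\big(\nu_by^{-1/2}+\tfrac14\nu_sy^{-2}\big)\log y,\qquad \frac{\partial_\nu G}{C}\equiv-\big(2\nu_by^{1/2}+\nu_sy^{-1}\big)\log y.$$
Therefore
$$\psi\equiv\Lambda(y)\log y,\qquad \Lambda=2\nu_b\,y+\nu_s\big(y^{-1/2}+\tfrac14y^{-2}\big).$$

For $c>\frac32$, let $y_-<1<y_+$ be the solutions of $\Gamma(y)=c$. Evenness says that $\psi(y_+)=\psi(y_-)$. The functions $\sqrt{y_\pm}$ are algebraic in $c$, so they have convergent Puiseux expansions at $c=\infty$. Also $y_+\sim c^2$ and $y_-\sim1/(2c)$. Thus $\log y_+-2\log c$ and $\log y_-+\log c$ have such expansions too. By $\psi(y_+)=\psi(y_-)$, so does
$$\big(2\Lambda(y_+)+\Lambda(y_-)\big)\log c.$$
But $\log c$ is not a quotient of Puiseux series. So $2\Lambda(y_+)+\Lambda(y_-)=0$ for large $c$, and hence for all $c>\frac32$. The limits $c\to\infty$ and $c\to\frac32$ give
$$4\nu_b+\nu_s=0,\qquad 2\nu_b+\tfrac54\nu_s=0.$$
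Hence $\nu_b=\nu_s=0$.

*(iii) The components $\nu_A$ and $\nu_B$.* Now $\psi=\nu_Ay^{-2}+\nu_By^{-1/2}$, which tends to $0$ as $y\to\infty$. By evenness it also tends to $0$ as $y\to0$. So $\nu_A=\nu_B=0$, and the claim is proved.

**Conclusion.** The functions $I_\nu(h)/h$ form a six-dimensional space of analytic functions on $[0,h_*)$. They do not all vanish at $0$, since varying $B$ changes the trace $sA+bB-1$ to first order. Point evaluations span the dual of this space. So there are points $0=h_0<h_1<\dots<h_5<h_*$ whose evaluations form a basis of the dual.

Choose $\nu$ so that $I_\nu(h)/h$ has signs $-,+,-,+,-,+$ at these points. For small $\mu>0$, the analytic function $\Delta(h,\lambda_0+\mu\nu)/h$ has the same signs. The equilibrium is therefore asymptotically stable. It is surrounded, within the positive quadrant, by five limit cycles: unstable, stable, unstable, stable, unstable. ∎

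## References

1. B. Boros and J. Hofbauer, *Oscillations in planar deficiency-one mass-action systems*, arXiv:2103.00972 (2021).
2. B. Boros and J. Hofbauer, *Limit cycles in mass-conserving deficiency-one mass-action systems*, arXiv:2202.10406 (2022).
3. G. Craciun, F. Nazarov and C. Pantea, *Persistence and permanence of mass-action and power-law dynamical systems*, SIAM J. Appl. Math. 73 (2013), 305–329.
4. L. A. Cherkas, *Conditions for a Liénard equation to have a centre*, Differential Equations 12 (1976), 201–206.
5. T. R. Blows and N. G. Lloyd, *The number of small-amplitude limit cycles of Liénard equations*, Math. Proc. Cambridge Philos. Soc. 95 (1984), 359–366.
6. C. J. Christopher and N. G. Lloyd, *Small-amplitude limit cycles in polynomial Liénard systems*, NoDEA Nonlinear Differential Equations Appl. 3 (1996), 183–190.
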